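\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Transition layers for the convective Cahn--Hilliard equation]{Motion and coalescence of transition layers for the convective Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Convective Cahn--Hilliard equation; transition layers; sharp interface limit; coarsening; energy estimates}
\subjclass[2020]{35K35, 35B25, 35B36, 35B40, 82C26}

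\begin{abstract}
This paper determines the limit as $\e\to0$ of the convective Cahn--Hilliard equation
\[
\e u_t-uu_x=(u^3-u-\e^2u_{xx})_{xx}
\]
on a circle of arbitrary length. It is shown that the transition layers obey the coarsening dynamical system derived formally by Emmott and Bray and by Watson, Otto, Rubinstein and Davis. The convergence holds for all times, through collisions of any order. The initial data are only required to converge to a step function with $N$ jumps and to have less energy than $N+2$ layers, and this threshold is sharp. For almost every initial configuration all collisions are ternary, and a single pair of layers is left after a finite time. The proof rests on a correction of the Ginzburg--Landau energy by the critical values of a mollified primitive of the solution.
\end{abstract}

\maketitle

\section{Introduction}

The convective Cahn--Hilliard equation is a basic model for phase separation under a steady driving force. In one space dimension it takes the form
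\begin{equation}\label{eq:orig}
q_s-\e qq_y=\big(W'(q)-q_{yy}\big)_{yy},\qquad W(q)=\tfrac14(1-q^2)^2,
\end{equation}
where $\e\ge0$ is the strength of the driving. It describes binary mixtures in an external field \cite{Leung,EB}, and also the faceting of a growing crystal surface, in which case $q$ is the slope \cite{GNDZ,WORD}. The states of interest consist of long intervals where $q\approx\pm1$, joined by thin increasing layers (\emph{kinks}) and decreasing layers (\emph{antikinks}). For $\e=0$ the layers interact only through their tails, and they survive for times which are exponentially long in their distances \cite{ABF,BH,BX,Grant}. A weak driving makes the coarsening much faster.

We study \eqref{eq:orig} when $\e$ is small and the distances between layers are comparable with the P\'eclet length $1/\e$. In the variables $x=\e y$, $t=\e^3s$ the equation becomes
\begin{equation}\label{eq:cch}
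\e u_t-uu_x=\big(W'(u)-\e^2u_{xx}\big)_{xx},\qquad x\in\T:=\R/\Lambda\Z,\quad t>0,
\end{equation}
where $\Lambda>0$ is fixed but arbitrary.

By a \emph{step function} we mean a function $v:\T\to\{-1,1\}$ with finitely many jumps $x_1<\dots<x_N$, where $N\ge2$ and $x_{i+N}=x_i+\Lambda$. The interval $(x_i,x_{i+1})$ is called a \emph{facet}. We write $\ell_i$ for its length and $\sigma_i$ for the value of $v$ on it, so that $x_i$ is a kink when $\sigma_i=1$. The law of motion predicted for $\e\to0$ is
\begin{equation}\label{eq:cds}
\dot x_i=\frac{\sigma_i}{2}\big(J(\ell_i)-J(\ell_{i-1})\big),\qquad J(\ell):=\frac{\sqrt2}{4}\coth\frac{\ell}{4}.
\end{equation}
Emmott and Bray \cite{EB} found this law for short facets, where $J(\ell)\approx\sqrt2/\ell$. Watson, Otto, Rubinstein and Davis \cite{WORD} derived it for facets of any length, in a different normalization, by matched asymptotic expansions. They also found that the reduced system has no binary collisions, and that in a ternary collision two kinks meet an antikink. These predictions agree with simulations of \eqref{eq:orig}, and they underlie the accepted picture of coarsening at weak driving; see \cite{Watson,Pod,TALT}.

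Other work on \eqref{eq:orig} treats attractors and inertial manifolds \cite{EK} and stationary solutions \cite{KEMW}. For related models, stabilization has been proved when the driving tends to zero on a fixed domain \cite{RW,MRW}. We know of no proof that solutions of \eqref{eq:cch} follow \eqref{eq:cds}, even for a short time and for specially prepared data. The purpose of this paper is to give one that is valid for all times. Let
\begin{equation}\label{eq:energy}
E_\e[u]:=\int_\T\left[\frac{\e u_x^2}{2}+\frac{W(u)}{\e}\right]dx,\qquad c_0:=\int_{-1}^1\sqrt{2W}=\frac{2\sqrt2}{3},
\end{equation}
so that $c_0$ is the energy of one layer. Our results are the following.
\begin{itemize}
\item[(a)] Suppose that the initial data converge in $L^1$ to a step function with $N$ jumps, and that their energies stay below $c_0(N+2)$ by a fixed amount. Then the solutions converge in $L^1$ to the solution of \eqref{eq:cds}, uniformly on bounded time intervals and through all collisions (Theorem \ref{thm:main}).
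\item[(b)] For almost every initial configuration, \eqref{eq:cds} undergoes exactly $N/2-1$ collisions, all of them ternary, after which one kink and one antikink remain (Theorem \ref{thm:generic}). Collisions of five layers do occur for exceptional data (Remark \ref{rem:five}), and they are covered by (a).
\item[(c)] The energy threshold in (a) is sharp. At the level $c_0(N+2)$ an antikink can split instantly into three layers (Proposition \ref{prop:sharp}).
\end{itemize}
In the variables of \eqref{eq:orig}, a typical pattern on a circle of length $\Lambda/\e$ therefore coarsens completely in a time of order $\e^{-3}$. The number $N$ is fixed throughout. We do not prove the statistical $t^{1/2}$ law which \cite{EB,WORD} predict for very many layers.

Our starting point is the energy approach of Bronsard and Kohn \cite{BrKo}, which was carried over to the Cahn--Hilliard equation in \cite{BH,Grant}. In that approach a lower bound on the energy leaves almost nothing to dissipate, and so the layers cannot move much. Here the energy is not monotone, and the work of the driving force is as large as the dissipation. To account for this work, write \eqref{eq:cch} as $u_t=j_x$ and introduce the height $h$, with $h_x=u$ and $h_t=j$. Let $H$ be the convolution of $h$ with the normalized derivative of the layer profile, and let $x_1,\dots,x_n$ be the critical points of $H$. We show that
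\begin{equation}\label{eq:key}
\frac{d}{dt}\Big(E_\e[u]+\sqrt2\sum_{i=1}^nH(x_i)\Big)\le-c\int_\T j^2\,dx+C
\end{equation}
as long as these critical points are nondegenerate. The constants do not depend on the distances between the layers.

The second ingredient is the geometry of collisions. They take place only in valleys of $h$, and a layer cannot leave a valley without climbing. Hence \eqref{eq:key} and the lower bound on the energy confine the colliding layers. A confined cluster dissipates at a rate at least inversely proportional to its diameter, and this forces its extra layers to annihilate at once.

We also borrow some tools from the gradient case: the discrepancy and the localized energy, as used by Bethuel, Orlandi and Smets \cite{BOS}; a test function argument for the chemical potential, as in Chen \cite{Chen}; and the interpolation of the excess energy between a distance and the dissipation, as in Scholtes and Westdickenberg \cite{SW}.

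The paper is organized as follows. Section \ref{sec:static} contains estimates for a single profile, in which time plays no role. In Section \ref{sec:ode} we study the collisions of \eqref{eq:cds} and prove (b). Section \ref{sec:energy} is devoted to \eqref{eq:key} and its consequences. In Section \ref{sec:dyn} we prove (a) and (c).

\section{Layered profiles: variational estimates}\label{sec:static}

\subsection{Notation and first bounds}
Functions on $\T$ are regarded as periodic functions on $\R$, and $\|\cdot\|$ is the norm of $L^2(\T)$. For $u\in H^3(\T)$ we set
\begin{gather*}
e:=\frac{\e u_x^2}2+\frac{W(u)}\e,\qquad \xi:=\frac{\e u_x^2}2-\frac{W(u)}\e,\qquad w:=\frac{W'(u)}\e-\e u_{xx},\\
\rho:=\frac{1-u^2}{2\e},\qquad j:=w_x-\rho .
\end{gather*}
Then $\xi_x=-wu_x$, and \eqref{eq:cch} is the equation $u_t=j_x$. If $G'=\sqrt{2W}$, then $e\ge|G(u)_x|$. This gives the classical Modica--Mortola bound
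\begin{equation}\label{eq:MM}
\liminf_{\e\to0}E_\e[u^\e]\ge c_0N\quad\text{if $u^\e$ tends in $L^1$ to a step function with $N$ jumps.}
\end{equation}
Let
\[
\theta(z):=\tanh\frac z{\sqrt2},\qquad \varphi:=\frac{\theta'}2=\frac{1-\theta^2}{2\sqrt2},\qquad\varphi_\e(x):=\frac1\e\varphi\Big(\frac x\e\Big),\qquad U:=\varphi_\e*u .
\]
The kernel $\varphi$ is even, has integral one, and decays like $\exp(-\sqrt2|z|)$. We call the zeros of $U$ the \emph{layers} of $u$, and we put $\sgn0=1$.

Fix $M>1$ and $m_0\in(0,1)$. We say that $u$ is \emph{admissible} if $E_\e[u]\le M$ and $|\int_\T u|\le m_0\Lambda$. The constants $c,C>0$ depend only on $\Lambda,M,m_0$ unless otherwise stated, and $\e$ is always small. In this section $o(1)$ tends to zero with $\e$, uniformly over the functions considered.

\begin{lem}\label{lem:basic}
An admissible function satisfies
\begin{gather}
\|u\|_\infty\le C,\qquad\|\rho\|+\|u_x\|\le C\e^{-1/2},\qquad\big\|1-|u|\big\|+\|u-\sgn U\|\le C\e^{1/2},\label{eq:b1}\\
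\|w_x\|\le\|j\|+C\e^{-1/2},\qquad\|w\|+\e\|u_{xx}\|\le C\big(\e^{-1/2}+\e\|j\|\big).\label{eq:b2}
\end{gather}
Let $u^\e$ be admissible with $\e^{3/2}\|j\|\to0$, and let $x_\e$ be any points. Then a subsequence of $u^\e(x_\e+\e\,\cdot)$ converges in $C^1_{loc}(\R)$ to $\pm1$ or to $\pm\theta(\cdot-a)$ for some $a\in\R$. Finally, there are $\delta_0,\nu_0>0$ such that
\begin{equation}\label{eq:nu}
\nu[u]:=\min_\T\big(|U|+\e|U_x|\big)\ge2\nu_0\qquad\text{if $u$ is admissible and }\e^{3/2}\|j\|\le\delta_0 .
\end{equation}
\end{lem}

\begin{proof}
The total variation of $G(u)$ is at most $M$, and $\int W(u)\le\e M$, so $u$ is bounded. The bounds on $\rho$, $u_x$, $1-|u|$ and $w_x$ follow from the energy, and so does $\|W'(u)\|\le C\e^{1/2}$. Moreover $\|u-U\|\le C\e\|u_x\|$ and $|U-\sgn U|\le|U-u|+|1-|u||$. This proves \eqref{eq:b1}. Next, $\|w-\varphi_\e*w\|\le C\e\|w_x\|$, while
\[
\|\varphi_\e*w\|=\|\e^{-1}\varphi_\e*W'(u)-\e\varphi_\e'*u_x\|\le C\e^{-1/2}.
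\]
This bounds $w$, and hence $\e u_{xx}$.

If $\e^{3/2}\|j\|\le1$, then \eqref{eq:b2} yields
\begin{equation}\label{eq:wsup}
\|w\|_\infty^2\le C\|w\|\big(\|w\|+\|w_x\|\big)\le C\e^{-1/2}\big(\e^{-1/2}+\|j\|\big).
\end{equation}
Thus $\e\|w\|_\infty\to0$ if $\e^{3/2}\|j\|\to0$. The function $q=u^\e(x_\e+\e\,\cdot)$ is bounded and solves $q''=W'(q)-\e w$. A subsequence therefore converges in $C^1_{loc}$ to a solution of $q''=W'(q)$ of finite energy on $\R$, and these solutions are the ones listed. Correspondingly, $U(x_\e+\e\,\cdot)$ converges in $C^1_{loc}$ to $\pm1$ or to $\pm(\varphi*\theta)(\cdot-a)$. Since $\varphi*\theta$ is odd and has positive derivative, \eqref{eq:nu} follows by contradiction.
\end{proof}

\subsection{Regular profiles}
We call an admissible function \emph{regular} if $\|j\|\le1/\e$. For such a function we put
\[
\omega:=1+\|w\|_\infty,\qquad\eta:=\e\omega .
\]
By \eqref{eq:wsup} we have $\e\le\eta\le C\e^{1/4}$. We denote the layers of $u$ by $x_i$, $i\in\Z$, and their number per period by $n$. We write $\ell_i=x_{i+1}-x_i$, and $\sigma_i$ for the sign of $U$ on $(x_i,x_{i+1})$. Finally, we define $\bar\rho$, $g$ and $r$ by
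\begin{equation}\label{eq:gr}
\bar\rho:=\sqrt2\sum_{i\in\Z}\varphi_\e(\cdot-x_i),\qquad g:=w_x-\bar\rho,\qquad j=g+\tfrac12uw+r .
\end{equation}

\begin{prop}\label{prop:struct}
Let $u$ be regular. Then its layers are simple zeros of $U$, we have $2\le n\le C$ and $\e/\ell_i=o(1)$, and the following properties hold.
\begin{itemize}
\item[(i)] There are disjoint intervals $B_i\ni x_i$, of length at most $2\e|\log\e|$, such that $\int_{B_i}e=c_0+o(1)$. Moreover
\[
c_0n-o(1)\le E_\e[u]\le c_0n+C\e\|w\|^2+o(1).
\]
\item[(ii)] At distance at least $2\e|\log\e|$ from the layers, $|1-|u||\le C\eta$.
\item[(iii)] $\|\xi\|_\infty\le C\omega$.
\item[(iv)] $\|r\|\le C\omega^{1/2}+o(1)(\omega+\|g\|)$ and $\|r\|_{L^1}\le o(1)(\omega+\|g\|)$.
\end{itemize}
\end{prop}

\begin{proof}
Put $q(z)=u(\e z)$ and $\mu(z)=\e w(\e z)$, so that $q''=W'(q)-\mu$ and $|\mu|\le\eta$. Integrals in $z$ are taken over one period.

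The compactness statement of Lemma \ref{lem:basic} has the following consequences. The zeros $z_i$ of $q$ are simple, and their distances tend to infinity. They correspond one to one to the layers, with $|x_i/\e-z_i|=o(1)$. Each of them carries energy at least $c_0/2$, so $n\le C$. If $d(z)$ is the distance from $z$ to these zeros, then $|q|\ge9/10$ on $\{d\ge R_0\}$ for a fixed $R_0$. Also $n\ge2$, by \eqref{eq:b1} and the bound on the mean of $u$.

\emph{Step 1: tails.} Evaluating the equation at a maximum point of $|q|$ gives $|q|\le1+\eta$. Between two zeros, the function $V=1-|q|$ solves
\begin{equation}\label{eq:V}
V''-|q|(1+|q|)V=\pm\mu ,
\end{equation}
and $|q|(1+|q|)\ge1$ on $\{d\ge R_0\}$. By the maximum principle, for $R\ge R_0$,
\begin{equation}\label{eq:mp}
|V|\le b\ \text{ on }\{d=R\}\quad\Longrightarrow\quad|V|\le2b\exp(R-d)+\eta\ \text{ on }\{d\ge R\}.
\end{equation}
We take $R=R_0$, use the equation to bound $q''$, and interpolate to bound $q'$. This gives
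\begin{equation}\label{eq:tail}
|V|+|q'|+|q''|\le C\big(\exp(-d)+\eta\big),
\end{equation}
which implies (ii).

\emph{Step 2: discrepancy.} The function $\zeta=\e\xi=q'^2/2-W(q)$ satisfies $\zeta'=-\mu q'$. On the nonempty set $\{d\ge\log(1/\eta)\}$ we have $|\zeta|\le C\eta^2$ by \eqref{eq:tail}. The integral of $|q'|$ over the complement is at most $C$, again by \eqref{eq:tail}. Hence $|\zeta|\le C\eta$ everywhere, which is (iii).

\emph{Step 3: cores.} By Step 2, $q'(z_i)=\sigma_i/\sqrt2+O(\eta)$. Let $f(z)=\sigma_iq(z_i+z)-\theta(z)$. Then $f(0)=0$ and $|f'(0)|\le C\eta$. Since $|W''|\le2+C\eta$ on the range of $q$ and of $\theta$, we also have $|f''|\le(2+C\eta)|f|+\eta$. Therefore
\begin{equation}\label{eq:core}
|f|+|f'|\le C\eta\exp(\sqrt2|z|)\qquad\text{for }|z|\le\log(1/\eta).
\end{equation}
Suppose that $\lambda=z_{i+1}-z_i\le2\log(1/\eta)$. We apply \eqref{eq:core} at the midpoint, once from each side. Since $\sigma_{i+1}=-\sigma_i$, this gives $2\theta'(\lambda/2)\le C\eta\exp(\lambda/\sqrt2)$, and so $\exp(-\sqrt2\lambda)\le C\eta$. The last bound is trivial for larger $\lambda$. We can thus choose $R\le\log(1/\eta)$ such that
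\[
c\sqrt\eta\le\exp(-\sqrt2R)\le C\sqrt\eta,\qquad z_{i+1}-z_i>2R\quad\text{for all }i.
\]
From \eqref{eq:core} and \eqref{eq:mp} we obtain
\begin{equation}\label{eq:two}
\begin{aligned}
|f|+|f'|&\le C\sqrt\eta\exp(|z|-R)&&\text{for }|z|\le R,\\
|V|&\le C\sqrt\eta\exp(R-d)+\eta&&\text{on }\{d\ge R\},
\end{aligned}
\end{equation}
and $|q'|\le C\sqrt\eta$ on $\{d=R\}$. As $\theta$ is odd and $\int_{|z|>R}\varphi\le C\sqrt\eta$, it follows that $|U(\e z_i)|\le C\sqrt\eta$. By \eqref{eq:nu},
\begin{equation}\label{eq:shift}
|x_i/\e-z_i|\le C\sqrt\eta .
\end{equation}

Let $B_i=\{|x-\e z_i|\le\e R\}$. By \eqref{eq:two}, the energy in $B_i$ is $c_0+O(\sqrt\eta)$. Multiplying \eqref{eq:V} by $V$ and integrating over $\{d\ge R\}$, we find
\[
\int_{\{d\ge R\}}(V'^2+V^2)\,dz\le\int\mu^2dz+C\eta=\e\|w\|^2+C\eta .
\]
Since $W(q)\le CV^2$, this proves (i).

\emph{Step 4: the remainder.} By \eqref{eq:gr},
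\[
\e r=\tfrac12\sum_{i\in\Z}(1-\theta^2)(z-x_i/\e)-\tfrac12(1-q^2)-\tfrac12q\mu .
\]
We claim that
\begin{equation}\label{eq:r1}
|\e r|\le C\big(\sqrt\eta\exp(-|d-R|)+\sqrt\eta\exp(-d)+\eta\big).
\end{equation}
For $d\ge R$, each term of $\e r$ obeys this bound separately. For $d\le R$, we compare $1-q^2$ with the term of the nearest layer, using \eqref{eq:two} and \eqref{eq:shift}. The other layers are at distance at least $2R-d-1$, and they contribute at most $C\sqrt\eta\exp(d-R)$. This proves the claim. Let $r_1$ be the restriction of $r$ to $\{d<\log(1/\eta)\}$. Then \eqref{eq:r1} gives $\|r_1\|^2\le C\eta/\e=C\omega$ and $\|r_1\|_{L^1}\le C\sqrt\eta$.

On $F=\{d\ge\log(1/\eta)\}$ we use the identity $\frac12(1-q^2)+\frac12q\mu=2W(q)-\frac12qq''$. Together with \eqref{eq:tail}, it gives
\[
|\e r|\le C\big(\eta\exp(\log(1/\eta)-d)+\eta^2+|q''|\big)\qquad\text{on }F.
\]
We multiply $-q'''+W''(q)q'=\mu'$ by $q'$ and integrate over $F$, where $W''(q)\ge1$. The boundary terms are $O(\eta^2)$, so that
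\[
\int_Fq''^2dz\le\int\mu'^2dz+C\eta^2=\e^3\|w_x\|^2+C\eta^2 .
\]
Consequently $\|r-r_1\|^2\le C(\e\omega^2+\eta^2\omega^2+\e^2\|w_x\|^2)$. Since $\|w_x\|\le\|g\|+C\e^{-1/2}$, we get $\|r-r_1\|\le o(1)(\omega+\|g\|)$, and (iv) follows.
\end{proof}

The next estimate is the source of \eqref{eq:key}.

\begin{prop}\label{prop:coerc}
If $u$ is regular, then
\[
\omega+\|g\|\le C(1+\|j\|),\qquad\int_\T jg\,dx\ge c\|j\|^2-C .
\]
\end{prop}

\begin{proof}
Let $\psi$ be a periodic function with $\psi(0)=0$ whose derivative is $\sgn U$ minus its mean. By \eqref{eq:b1} and admissibility, $\int u\psi_x\ge c$. From $\xi_x=-wu_x$ we obtain
\[
\int\xi\psi_x=\int wu_x\psi=-\int u\psi w_x-\int uw\psi_x .
\]
Since $\|\xi\|_{L^1}\le M$ and $|w-w(0)|\le\|w_x\|_{L^1}$, this gives $|w(0)|\le C(1+\|w_x\|_{L^1})$. As $\int\bar\rho=\sqrt2n$, we conclude that
\begin{equation}\label{eq:omg}
\omega\le C(1+\|g\|).
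\end{equation}
By \eqref{eq:gr} and Proposition \ref{prop:struct}(iv), it follows that $\|j\|\le C(1+\|g\|)$.

Next we compute
\[
\int uww_x=-\frac12\int u_xw^2=\frac12\int\xi_xw=-\frac12\int\xi(g+\bar\rho).
\]
Here $\|\xi\|_\infty\le C\omega$ and $\|\xi\|^2\le\|\xi\|_\infty\|\xi\|_{L^1}\le C\omega$. Since $g=w_x-\bar\rho$, we deduce that
\[
\Big|\int guw\Big|\le C\big(\omega+\omega^{1/2}\|g\|\big).
\]
Combining this with \eqref{eq:gr}, \eqref{eq:omg} and the bound on $\|r\|$, we find
\[
\int jg\ge(1-o(1))\|g\|^2-C(1+\|g\|)^{3/2}\ge\tfrac12\|g\|^2-C .
\]
This gives the second claim. It also gives $\|g\|\le C(1+\|j\|)$, and hence the first claim.
\end{proof}

\subsection{Isolated facets and clusters}
We now determine the value of $w$ at the layers.

\begin{lem}\label{lem:force}
Let $u$ be regular. There are numbers $F_i\ge0$ such that
\[
2\sigma_iw(x_i)=F_i-F_{i-1}+o(1)(1+\|j\|),
\]
and $F_i=o(1)(1+\|j\|)$ whenever $\ell_i\ge\e^{1/2}$.
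\end{lem}

\begin{proof}
Let $a_i$ be a maximum point of $|u|$ between the zeros $\e z_i$ and $\e z_{i+1}$. Put $F_i=-\xi(a_i)=W(u(a_i))/\e\ge0$. If $\ell_i\ge\e^{1/2}$, then $|1-|u(a_i)||\le C\eta$ by Proposition \ref{prop:struct}(ii) and the bound $|u|\le1+\eta$. In that case $F_i\le C\eta\omega$.

By Lemma \ref{lem:basic}, the distance from the critical point $a_i$ to the layers is much larger than $\e$. Hence $|u(a_i)|=1+o(1)$ by \eqref{eq:tail}. Put $s(x)=\sigma_i\sgn(x-x_i)$, which agrees with $\sgn U$ almost everywhere on $(a_{i-1},a_i)$. Integrating by parts over this interval, we get
\[
F_i-F_{i-1}=\int wu_x=2\sigma_iw(x_i)+\big[w(u-s)\big]_{a_{i-1}}^{a_i}-\int(u-s)g-\int(u-s)\bar\rho .
\]
The boundary term is $o(1)\omega$, and the next term is $O(\e^{1/2}\|g\|)$ by \eqref{eq:b1}. The last integral equals
\[
\sqrt2\int_\R(u-s)\varphi_\e(x-x_i)\,dx+o(1)=\sqrt2\,U(x_i)+o(1)=o(1).
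\]
We conclude by Proposition \ref{prop:coerc}.
\end{proof}

\begin{prop}\label{prop:facet}
Let $u$ be regular.
\begin{itemize}
\item[(i)] Suppose that $\ell_{i-1},\ell_i,\ell_{i+1}\ge\e^{1/2}$. Let $h$ be a primitive of $u$, and put $Y=\exp(h/2)$. Then
\[
\int_{x_i}^{x_{i+1}}Yj\,dx=-\frac{Y(x_i)+Y(x_{i+1})}{\sqrt2}+o(1)(1+\|j\|)\,Y(x_i).
\]
\item[(ii)] Suppose that $i<k$, that $\sigma_i=\sigma_k=1$, and that $\ell_{i-1},\ell_k\ge\e^{1/2}$. Then
\[
1\le C\big((x_k-x_i)^{1/2}+o(1)\big)(1+\|j\|).
\]
\end{itemize}
\end{prop}

\begin{proof}
(i) By \eqref{eq:gr} we have $(Yw)_x=Y(j+\bar\rho-r)$. We integrate this over $(x_i,x_{i+1})$. By Lemma \ref{lem:force}, $w=o(1)(1+\|j\|)$ at both endpoints. The same bound holds for $\|r\|_{L^1}$. Finally, $\bar\rho$ places the mass $1/\sqrt2+o(1)$ at each endpoint.

(ii) Lemma \ref{lem:force} gives $2w(x_i)\ge-o(1)(1+\|j\|)$ and $2w(x_k)\le o(1)(1+\|j\|)$. Hence
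\[
\sqrt2-o(1)\le\int_{x_i}^{x_k}\bar\rho=w(x_k)-w(x_i)-\int_{x_i}^{x_k}g\le o(1)(1+\|j\|)+(x_k-x_i)^{1/2}\|g\| .
\]
The claim follows from Proposition \ref{prop:coerc}.
\end{proof}

Part (ii) applies to clusters which begin and end with a kink. We shall see next that only such clusters are produced by collisions.

\section{The limit system: collisions and coarsening}\label{sec:ode}

The function $J$ is positive and strictly decreasing. The product $\ell J(\ell)$ is smooth and positive on $[0,\Lambda]$, with value $\sqrt2$ at $0$. Given a solution $v$ of \eqref{eq:cds}, we can choose a primitive $h$ of $v$ such that $h_t=-J(\ell_i)$ on the $i$-th facet. Indeed, \eqref{eq:cds} says exactly that such an $h$ remains continuous at $x_i$.

A facet with $\sigma_i=1$ and the next facet form a \emph{hill}. There are $K=N/2$ hills, and we write $\alpha_k,\beta_k$ for the lengths of the two facets of the $k$-th hill. These lengths satisfy
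\begin{equation}\label{eq:hills}
2\dot\alpha_k=J(\beta_{k-1})-J(\beta_k),\qquad2\dot\beta_k=J(\alpha_{k+1})-J(\alpha_k).
\end{equation}
In particular $\sum\alpha_k$ and $\sum\beta_k$ are conserved. So is the mean $m\in(-1,1)$ of $v$.

\subsection{Collisions}
The following proposition is the selection rule of \cite{WORD} (see also \cite{Watson}), in a form which covers collisions of any order. We include a proof for completeness.

\begin{prop}\label{prop:coll}
Let $[0,T)$ be the maximal interval on which all the lengths are positive, and suppose that $T<\infty$. Then $\int_0^TJ(\ell_i)\,dt<\infty$ for every $i$, and every $x_i$ has a limit at $T$. Moreover, $\alpha_k(T)=0$ if and only if $\beta_k(T)=0$.
\end{prop}

\begin{proof}
The function $\tilde h=h-mx$ is periodic. Put
\[
S:=\sum_{i=1}^N\tilde h(x_i)-\frac N\Lambda\int_\T\tilde h\,dx .
\]
This is a bounded continuous function of the lengths. We have $\frac d{dt}h(x_i)=-\frac12(J(\ell_{i-1})+J(\ell_i))$, and therefore
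\begin{equation}\label{eq:S}
\dot S=-\sum_i(1+m\sigma_i)J(\ell_i)+\frac N\Lambda\sum_i\ell_iJ(\ell_i)=\frac N\Lambda\sum_i(\ell_i-\bar\ell_i)\big(J(\ell_i)-J(\bar\ell_i)\big).
\end{equation}
Here $\bar\ell_i=(1+m\sigma_i)\Lambda/N$ is the average length of the facets of sign $\sigma_i$. Since $|m|<1$ and $\ell J(\ell)$ is bounded, the first expression in \eqref{eq:S} shows that each $J(\ell_i)$ is integrable on $(0,T)$. By \eqref{eq:cds}, each $x_i$ then converges.

Suppose that $\beta_k(T)=0<\alpha_k(T)$. Then $2\dot\beta_k\ge-J(\alpha_k)\ge-C$, so $\beta_k(t)\le C(T-t)$. This contradicts the integrability of $J(\beta_k)$. The other case is symmetric.
\end{proof}

At time $T$, therefore, some of the hills collapse, and at least one survives. A maximal block of collapsing hills turns into a kink of the limiting step function $v(T)$. Each antikink of $v(T)$ is the top of a surviving hill, and so it is the limit of exactly one of the points $x_i$.

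\begin{defn}\label{def:sol}
The \emph{solution of the limit system} with initial datum $v_0$ is obtained by solving \eqref{eq:cds} up to the first collision time $T$, restarting from $v(T)$, and so on. We denote it by $v(t)$, and its number of jumps by $N(t)$.
\end{defn}

There are at most $K-1$ collision times. Hence $v$ is defined for all $t\ge0$, and it is continuous with values in $L^1(\T)$.

\subsection{Generic behavior}
Fix the values of $\sum\alpha_k$ and $\sum\beta_k$. The lengths then range over a product $\mathcal S_K$ of two open simplices, which we equip with Lebesgue measure $|\cdot|$.

\begin{thm}[generic coarsening]\label{thm:generic}
For almost every point of $\mathcal S_K$, the solution of the limit system has exactly $K-1$ collision times. At each of them a single hill collapses, that is, two kinks meet one antikink.
\end{thm}

\begin{proof}
We argue by induction on $K$, the case $K=1$ being trivial. Let $K\ge2$, let $\Phi_t$ be the flow of \eqref{eq:hills}, and let $T(p)$ be the first collision time for $p\in\mathcal S_K$. The vector field is divergence free, because $\dot\alpha$ depends only on $\beta$ and $\dot\beta$ only on $\alpha$. We exploit this in a standard way (compare \cite{Aiz}). Suppose that each $p\in\Gamma$ satisfies $T(p)\le T_0$, and that its orbit spends a time at least $\delta$ in a set $O$ before $T(p)$. Then Fubini's theorem gives
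\begin{equation}\label{eq:fub}
\delta|\Gamma|\le T_0|O| .
\end{equation}

\emph{Step 1: $T<\infty$ almost everywhere.} The set $\{T=\infty\}$ has finite measure and is mapped into itself by $\Phi_1$. By Poincar\'e's theorem, almost all of its points are recurrent. By \eqref{eq:S}, $S$ is strictly decreasing along every orbit except the equilibrium $\ell_i=\bar\ell_i$. So the equilibrium is the only recurrent point.

\emph{Step 2: almost surely only one hill collapses at time $T$.} From \eqref{eq:hills} we get
\[
2\frac d{dt}(\alpha_k\beta_k)\ge-\alpha_kJ(\alpha_k)-\beta_kJ(\beta_k)\ge-C .
\]
Thus a hill which collapses at time $T$ satisfies
\begin{equation}\label{eq:area}
\alpha_k\beta_k\le C(T-t).
\end{equation}
If two hills $k\ne l$ collapse, then $K\ge3$. During the last $\delta$ units of time the orbit lies in the set $\{\alpha_k\beta_k\le C\delta,\ \alpha_l\beta_l\le C\delta\}$, whose measure is $O(\delta^2\log^2\delta)$. We apply \eqref{eq:fub} to the points with $\delta\le T\le T_0$ and let $\delta\to0$. This shows that such data form a null set.

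\emph{Step 3: induction.} Let $Z\subset\mathcal S_{K-1}$ be a null Borel set which contains the exceptional data for $K-1$ hills. For $K=2$ we can take $Z$ empty, so assume $K\ge3$. It remains to show that the set of $p$ for which only the $k$-th hill collapses, leaving a point of $Z$, is null. For such a $p$,
\[
2\frac d{dt}\log\frac{\alpha_k}{\beta_k}=\frac{\alpha_kJ(\alpha_k)-\beta_kJ(\beta_k)}{\alpha_k\beta_k}+\frac{J(\beta_{k-1})}{\alpha_k}-\frac{J(\alpha_{k+1})}{\beta_k}=O\Big(\frac1{\alpha_k}+\frac1{\beta_k}\Big).
\]
The right side is integrable by Proposition \ref{prop:coll}. It therefore suffices to consider the subset $\Gamma$ on which $T\le T_0$ and $1/R\le\alpha_k/\beta_k\le R$ up to time $T$, for fixed $T_0$ and $R$.

Let $\pi:\mathcal S_K\to\mathcal S_{K-1}$ delete the $k$-th hill and add its two lengths to those of the next hill. Then $(\alpha_k,\beta_k,\pi)$ are affine coordinates on $\mathcal S_K$, and $\pi(\Phi_tp)$ tends to a point of $Z$ as $t\to T(p)$. Take an open set $O\supset Z$. Let $\Gamma_\delta$ consist of the $p\in\Gamma$ such that $T(p)\ge\delta$ and $\pi(\Phi_tp)\in O$ for $T(p)-\delta\le t<T(p)$. During this time $\alpha_k,\beta_k\le C(R\delta)^{1/2}$, by \eqref{eq:area}. So \eqref{eq:fub} gives $|\Gamma_\delta|\le CT_0R|O|$. The sets $\Gamma_\delta$ increase to $\Gamma$ as $\delta\downarrow0$, and $|O|$ is arbitrarily small. Hence $|\Gamma|=0$.
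\end{proof}

\begin{rem}\label{rem:five}
The exceptional set is not empty. Take three hills with lengths $(a,b)$, $(b,a)$ and $(l,l)$, where $a+b+l=\Lambda/2$ and $a+b<\Lambda/4$. This form is preserved by \eqref{eq:hills}, and $2(\dot a+\dot b)=J(l)-J(a)$ stays below a negative constant. So there is a collision in finite time, which the third hill survives. By Proposition \ref{prop:coll}, the first two hills collapse together, and five layers meet at one point.
\end{rem}

\section{Energy estimates: confinement and relaxation of the layers}\label{sec:energy}

Equation \eqref{eq:cch} is semilinear parabolic. For a datum in $H^1(\T)$ it has a unique local solution, which is continuous in $H^1$ and smooth for $t>0$. The solution is global by \eqref{eq:dE} below (see also \cite{EK}), and its mean is conserved. We assume from now on that the mean is at most $m_0$ in absolute value. We define $h$ by $h_x=u$ and $h_t=j$, and we put
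\[
H:=\varphi_\e*h,\qquad E(t):=E_\e[u(t)],\qquad D(t):=\int_0^t\|j\|^2ds .
\]
A time $t$ is called regular if $u(t)$ is regular. In the rest of the paper $\e$ tends to zero along a sequence, and $o(1)$ may depend on the sequence of solutions.

\begin{lem}\label{lem:energy}
Every solution satisfies
\begin{equation}\label{eq:dE}
E'=-\int_\T jw_x\,dx\le-\frac12\|j\|^2+\frac E{2\e}.
\end{equation}
Suppose that $\limsup E(0)\le M-1$, and let $0\le\chi\in C^2(\T)$. Then, uniformly for $0\le s\le t\le\e^{3/2}$,
\begin{equation}\label{eq:short}
E(t)+\frac12\int_s^t\|j\|^2\le E(s)+o(1),\qquad\int_\T\chi e(t)\,dx\le\int_\T\chi e(s)\,dx+o(1).
\end{equation}
\end{lem}

\begin{proof}
We have $E'=\int wu_t=-\int jw_x=-\|j\|^2-\int j\rho$, and $\|\rho\|^2\le E/\e$. This gives \eqref{eq:dE} and the first part of \eqref{eq:short}. Next,
\[
\frac d{dt}\int\chi e=\int(\chi w-\e\chi_xu_x)j_x=-\int\chi j^2-\int j\big(\chi\rho+\chi_xw-\e\chi_{xx}u_x-\e\chi_xu_{xx}\big).
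\]
By Lemma \ref{lem:basic}, this is at most $C_\chi(\e^{-1/2}\|j\|+\e\|j\|^2)$. Since $D(\e^{3/2})\le C$, its integral in time is at most $C_\chi\e^{1/4}$.
\end{proof}

We shall repeatedly use the following observation. Suppose that $t_\e\to0$, that $E\le M$ and $D\le C$ on $[0,t_\e]$, and that $u^\e(0)$ tends in $L^1$ to a step function $v$. Then
\begin{equation}\label{eq:stay}
\sup_{0\le t\le t_\e}\|u^\e(t)-v\|_{L^1}\to0 .
\end{equation}
Indeed, $\|h(t)-h(0)\|\le(tD(t))^{1/2}$ gives weak convergence in $L^2$, and the $L^2$ norms converge by \eqref{eq:b1}.

We can now prove \eqref{eq:key}.

\begin{lem}\label{lem:key}
Consider a time interval on which $u$ is smooth and admissible, and on which all zeros of $U$ are simple. If $u$ is regular at the initial time of the interval, then \eqref{eq:key} holds on it.
\end{lem}

\begin{proof}
The layers form $n\le C$ smooth curves $x_i(t)$. Since $H_x(x_i)=U(x_i)=0$, we have $\frac d{dt}H(x_i)=(\varphi_\e*j)(x_i)$. Define $\bar\rho$ and $g$ as in \eqref{eq:gr}. Then
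\[
\frac d{dt}\Big(E+\sqrt2\sum_{i=1}^nH(x_i)\Big)=-\int jw_x+\int j\bar\rho=-\int jg .
\]
At regular times we apply Proposition \ref{prop:coerc}. At the other times $\|j\|>1/\e$, and so
\[
\int jg=\|j\|^2+\int j(\rho-\bar\rho)\ge\|j\|^2-C\e^{-1/2}\|j\|\ge\tfrac12\|j\|^2 .\qedhere
\]
\end{proof}

\subsection{Confinement}
The next definition describes the states that are reached at a collision.

\begin{defn}\label{def:struct}
Let $v$ be a step function with jumps $y_1<\dots<y_N$. A sequence $u^\e$ has an \emph{$n$-layer structure near $v$} if the following conditions hold:
\begin{itemize}
\item[(i)] each $u^\e$ is regular and has exactly $n$ layers, and $\limsup E_\e[u^\e]\le M-1$;
\item[(ii)] $u^\e\to v$ in $L^1$;
\item[(iii)] each layer $x_i$ converges to a jump $y_{k(i)}$ of $v$, and only one layer converges to each antikink of $v$.
\end{itemize}
The structure is \emph{relaxed} if, in addition, $E_\e[u^\e]\to c_0n$.
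\end{defn}

By \eqref{eq:b1}, conditions (i) and (ii) imply that $\sgn U\to v$ in $L^1$. Hence every jump of $v$ attracts at least one layer, and $n\ge N$. If $n=N$, then (iii) is automatic.

\begin{prop}\label{prop:conf}
Let $u^\e$ be smooth solutions such that $u^\e(0)$ has an $n$-layer structure near $v$. Suppose that the facets of $v$ have length at least $L$. Assume that $n=N$ or that the structure is relaxed. Then there are $\delta\in(0,1)$ and $\tau,c,C>0$, depending only on $\Lambda,M,m_0,L$, with the following property. Let
\[
T_\e:=\inf\{t:D(t)\ge\delta\}\in(0,\infty].
\]
For $0\le t\le\min\{T_\e,\tau\}$ we have $E(t)\le M$, and the layers form $n$ smooth curves with $|x_i(t)-y_{k(i)}|\le L/4$. Moreover, uniformly in $t$,
\begin{equation}\label{eq:BK}
E(t)+\sum_{i=1}^n|x_i(t)-y_{k(i)}|+cD(t)\le E(0)+Ct+o(1).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the layers remain simple.} Suppose that $E\le M$ on $[0,t]$ and that $t\le T_\e$. Since $U_t=\varphi_\e'*j$, we have
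\[
\|U_t\|_\infty+\e\|U_{xt}\|_\infty\le C\e^{-3/2}\|j\| .
\]
So $\nu(t)=\nu[u^\e(t)]$ is Lipschitz. By \eqref{eq:nu} we have $\nu(0)\ge2\nu_0$, and $|\nu'|\le C\delta_0^{-1}\|j\|^2$ almost everywhere on $\{\nu<2\nu_0\}$. Hence $\nu(t)\ge2\nu_0-C\delta/\delta_0\ge\nu_0$, once $\delta$ is fixed small enough. The layers therefore form $n$ smooth curves, and
\begin{equation}\label{eq:speed}
|\dot x_i|=|U_t/U_x|\le C\e^{-1/2}\|j\| .
\end{equation}
Let $T^*\le\min\{T_\e,\tau\}$ be the largest time up to which $E\le M$ and $|x_i-y_{k(i)}|\le L/4$ for all $i$. We now work on $[0,T^*]$.

\emph{Step 2: the heights of the layers.} By \eqref{eq:b1} and the bound $\|u-U\|\le C\e^{1/2}$,
\begin{equation}\label{eq:poly}
H(x,t)-H(x',t)=\int_{x'}^x\sgn U+O(\e^{1/2})\qquad\text{for }|x-x'|\le\Lambda .
\end{equation}
Let $p_k$ be the midpoint of $(y_k,y_{k+1})$. The interval $I_k=[p_k-L/8,p_k+L/8]$ contains no layer, so $\sgn U=v$ on it. The mean of $H$ over $I_k$ is thus $H(p_k,t)+O(\e^{1/2})$. The time derivative of this mean is bounded by $C\|j\|$. Writing $\kappa(t)=(tD(t))^{1/2}$, we get
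\begin{equation}\label{eq:pk}
|H(p_k,t)-H(p_k,0)|\le C\kappa(t)+o(1).
\end{equation}
Since $U(\cdot,0)\to v$ in $L^1$, we also have $H(x,0)=H(y_k,0)\pm|x-y_k|+o(1)$ on $[p_{k-1},p_k]$. Here the sign is $+$ for a kink and $-$ for an antikink.

Let $y_k$ be a kink and let $x\in[p_{k-1},p_k]$. By \eqref{eq:poly}, up to $o(1)$, the value $H(x,t)$ is at least $H(p_{k-1},t)-(x-p_{k-1})$ and at least $H(p_k,t)-(p_k-x)$. With \eqref{eq:pk}, this gives
\[
H(x,t)\ge H(y_k,0)+|x-y_k|-C\kappa(t)-o(1).
\]
Now let $y_k$ be a jump that attracts only one layer $x_i$, and let $\sigma$ be the value of $v$ to its left. Then \eqref{eq:poly} gives
\begin{equation}\label{eq:single}
H(x_i,t)=H(p_{k-1},t)+\sigma(x_i-p_{k-1})+o(1)=H(p_k,t)+\sigma(p_k-x_i)+o(1).
\end{equation}
Adding and subtracting the two expressions, and using \eqref{eq:pk}, we obtain
\begin{equation}\label{eq:single2}
|H(x_i,t)-H(y_k,0)|+|x_i-y_k|\le C\kappa(t)+o(1).
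\end{equation}
This case includes all the antikinks. Hence every layer satisfies
\[
H(x_i(t),t)-H(x_i(0),0)\ge|x_i(t)-y_{k(i)}|-C\kappa(t)-o(1).
\]
We insert this into the integrated form of \eqref{eq:key}, and absorb $C\kappa(t)$ by Young's inequality. The result is \eqref{eq:BK} on $[0,T^*]$.

\emph{Step 3: continuation.} By \eqref{eq:BK}, $E\le M-1+C\tau+o(1)<M$ if $\tau$ is small. If $n=N$, then \eqref{eq:single2} gives $|x_i-y_{k(i)}|\le C\tau^{1/2}+o(1)$. If the structure is relaxed, then \eqref{eq:BK} and the lower bound in Proposition \ref{prop:struct}(i) give $|x_i-y_{k(i)}|\le C\tau+o(1)$ at all regular times. At the other times $\|j\|\le\e\|j\|^2$, so by \eqref{eq:speed} the layers travel a total distance at most $C\e^{1/2}$ during those times. In both cases $|x_i-y_{k(i)}|<L/4$ on $[0,T^*]$ if $\tau$ is small. Therefore $T^*=\min\{T_\e,\tau\}$.
\end{proof}

\subsection{Relaxation}
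An annihilation releases an energy $2c_0$. The next result shows that this energy is not stored in the facets, so that Proposition \ref{prop:conf} can be applied again.

\begin{prop}\label{prop:relax}
Let $u^\e$ be smooth solutions such that $u^\e(0)$ is regular with $n$ layers, and $E(0)\to c_0n\le M-1$. Then there are regular times $t_\e\in[\e^2,\e^{3/2}]$ such that
\[
E(t_\e)=c_0n_\e+o(1),
\]
where $n_\e$ is the number of layers of $u^\e(t_\e)$.
\end{prop}

\begin{proof}
By \eqref{eq:short} we have $E\le M$ and $D\le C$ on $[0,\e^{3/2}]$. Hardy's inequality gives
\[
\int_{\e^2}^{\e^{3/2}}\left(t\|j(t)\|^2+\frac{\|h(t)-h(0)\|^2}t\right)\frac{dt}t\le5D(\e^{3/2})\le C .
\]
So the bracket is at most $C/|\log\e|$ at some $t=t_\e\in[\e^2,\e^{3/2}]$, and this time is regular. Below, $u$, $w$ and $\eta$ refer to the time $t_\e$. Put $a=(t_\e/\e)^{1/2}\in[\e^{1/2},\e^{1/4}]$. By \eqref{eq:b2} and \eqref{eq:wsup},
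\begin{equation}\label{eq:scales}
\|w_x\|=o\big(\e^{-1/2}a^{-1}\big),\qquad\|w\|_\infty^2=o\big(\e^{-1}a^{-1}\big),\qquad\|h(t_\e)-h(0)\|=o\big(\e^{1/2}a\big).
\end{equation}
In view of Proposition \ref{prop:struct}(i), it suffices to prove that $\|w\|=o(\e^{-1/2})$.

Let $\Omega\subset\T$ be the set of points at distance at least $2a$ from the layers at times $0$ and $t_\e$. Its complement has measure at most $Ca$. By \eqref{eq:scales}, it contributes $o(\e^{-1})$ to $\|w\|^2$. Let $\psi_a\ge0$ be a standard mollifier supported in $[-a,a]$. Then
\[
\|w-\psi_a*w\|\le a\|w_x\|=o(\e^{-1/2}),\qquad\e\|\psi_a*u_{xx}\|\le C\frac\e a\|u_x\|=o(\e^{-1/2}).
\]
It remains to show that $\psi_a*W'(u)$ is $o(\e^{1/2})$ in $L^2(\Omega)$.

Let $x\in\Omega$. By Proposition \ref{prop:struct}(ii), $u$ has a constant sign $\sigma$ on $[x-a,x+a]$, and there
\[
W'(u)=2(u-\sigma)+O\big(\eta\,|1-|u||\big).
\]
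By \eqref{eq:b1}, the error term contributes $O(\eta\e^{1/2})$. The function $u^\e(0)$ also has a constant sign $\sigma'$ on $[x-a,x+a]$. Since $(\psi_a*u)(x)$ has the sign $\sigma$, at the point $x$ we have
\[
|\psi_a*u-\sigma|\le|\psi_a*u-\sigma'|\le\big|\psi_a'*(h(t_\e)-h(0))\big|+\psi_a*\big|1-|u^\e(0)|\big| .
\]
The first term on the right is $o(\e^{1/2})$ in $L^2$, by \eqref{eq:scales}. The second term involves only values of $u^\e(0)$ outside the intervals $B_i$ of Proposition \ref{prop:struct}(i). The energy there is $o(1)$, because $E(0)\to c_0n$. As $(1-|u|)^2\le4W(u)$, this term is $o(\e^{1/2})$ in $L^2(\Omega)$ as well.
\end{proof}

\section{Layer dynamics}\label{sec:dyn}

We are now in a position to state the main result.

\begin{thm}[sharp interface limit through collisions]\label{thm:main}
Let $v_0$ be a step function with $N$ jumps, and let $v(t)$ be the solution of the limit system with datum $v_0$. Let $u^\e$ solve \eqref{eq:cch} with data $u^\e_0\in H^1(\T)$ such that
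\begin{equation}\label{eq:data}
\lim_{\e\to0}\|u_0^\e-v_0\|_{L^1}=0,\qquad\limsup_{\e\to0}E_\e[u_0^\e]<c_0(N+2).
\end{equation}
Then, for every $T>0$,
\begin{equation}\label{eq:conv}
\lim_{\e\to0}\ \sup_{0\le t\le T}\|u^\e(t)-v(t)\|_{L^1}=0 .
\end{equation}
Moreover, $E_\e[u^\e(t)]\to c_0N(t)$ for every $t>0$ which is not a collision time.
\end{thm}

From now on we take $M=c_0(N+2)+1$, and we take $m_0<1$ larger than the modulus of the mean of $v_0$. The proof consists of three propositions. They treat the initial layer in time, the motion between collisions, and the collisions. In the last two, $N$ denotes the number of jumps of the step function under consideration.

\begin{prop}\label{prop:init}
Assume \eqref{eq:data}. Along a subsequence, there are $t_\e\to0$ such that $u^\e(t_\e)$ has a relaxed $N$-layer structure near $v_0$, and $\sup_{t\le t_\e}\|u^\e(t)-v_0\|_{L^1}\to0$.
\end{prop}

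\begin{proof}
By \eqref{eq:short} there are regular times $s_\e\in(0,\e^{3/2}]$, and $E(s_\e)\le E(0)+o(1)$. By \eqref{eq:stay}, $u^\e(s_\e)\to v_0$. The number $n$ of layers at time $s_\e$ is even and at least $N$. It also satisfies $c_0n\le E(s_\e)+o(1)<c_0(N+2)$. Thus $n=N$, and we can apply Proposition \ref{prop:conf} starting from $s_\e$.

Suppose that $T_\e\ge\e^{1/2}$ along a subsequence. Then $\|j\|\le\e^{-1/4}$ at some $t_\e\in[s_\e,s_\e+\e^{1/2}]$. At that time $\e\|w\|^2\to0$ by Proposition \ref{prop:coerc}. So the structure is relaxed, by Proposition \ref{prop:struct}(i).

Otherwise $T_\e<\e^{1/2}$ for all small $\e$, and \eqref{eq:BK} gives $E(s_\e+T_\e)\le E(0)-c\delta+o(1)$. In this case \eqref{eq:data} holds again at time $s_\e+T_\e$, and we repeat the argument from there. Since $E\ge0$, this can happen only finitely many times. The uniform convergence follows from \eqref{eq:stay}.
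\end{proof}

\begin{prop}\label{prop:between}
Let $u^\e$ be smooth solutions such that $u^\e(0)$ has a relaxed $N$-layer structure near a step function $v$ with $N$ jumps. Suppose that the facets of $v$ have length at least $L$, and let $v(t)$ solve the limit system with datum $v$. There is $\tau=\tau(\Lambda,M,m_0,L)>0$ such that $v(t)$ has no collision in $[0,\tau]$ and, uniformly on $[0,\tau]$,
\[
\|u^\e(t)-v(t)\|_{L^1}\to0,\qquad E(t)\le c_0N+Ct+o(1).
\]
Moreover, for each $t\in(0,\tau]$ there are times $t_\e\le t$, with $t_\e\to t$, such that $u^\e(t_\e)$ has a relaxed $N$-layer structure near $v(t)$.
\end{prop}

\begin{proof}
We apply Proposition \ref{prop:conf}. At time $\min\{T_\e,\tau\}$ the $N$ layers are at least $L/2$ apart. So $E\ge c_0N-o(1)$ at that time, by \eqref{eq:b1} and \eqref{eq:MM}. Then \eqref{eq:BK} gives $cD\le C\tau+o(1)$. After decreasing $\tau$, this forces $T_\e>\tau$. The upper bound on $E$ follows from \eqref{eq:BK}.

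Normalize $h^\e$ by $h^\e(0,0)=0$. These functions are uniformly Lipschitz in $x$, and $h_t^\e=j^\e$ is bounded in $L^2(\T\times(0,\tau))$. Along a subsequence, $h^\e\to h$ locally uniformly and $j^\e\rightharpoonup h_t$ in $L^2$. Also $H^\e-h^\e=O(\e)$. By \eqref{eq:single}, the layers converge uniformly to continuous curves $x_i(t)$, which are at least $L/2$ apart. By \eqref{eq:b1}, $u^\e(t)$ converges in $L^1$, uniformly in $t$, to the step function with these jumps. On the $i$-th facet we thus have $h=\sigma_ix+b_i(t)$ with $b_i\in H^1(0,\tau)$, and $h_t=\dot b_i$.

We multiply the formula of Proposition \ref{prop:facet}(i) by a test function of $t$, and integrate over the regular times. The other times have measure at most $\e^2$, and the integral of $\|j^\e\|$ over them is at most $\e$. Passing to the limit, with $Y=\exp(h/2)$, we obtain
\[
\dot b_i\int_{x_i}^{x_{i+1}}Y\,dx=-\frac{Y(x_i)+Y(x_{i+1})}{\sqrt2}\qquad\text{for almost every }t.
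\]
The integral equals $2|Y(x_{i+1})-Y(x_i)|$, and $Y(x_{i+1})/Y(x_i)=\exp(\pm\ell_i/2)$. Therefore
\[
\dot b_i=-\frac1{2\sqrt2}\coth\frac{\ell_i}4=-J(\ell_i).
\]
The continuity of $h$ gives $x_i=\sigma_i(b_{i-1}-b_i)/2$, and \eqref{eq:cds} follows. Since the solution of \eqref{eq:cds} is unique, the whole sequence converges.

Finally, $D(\tau)\le1$, so there is $t_\e\in[t-\e^{1/2},t]$ at which $\|j\|\le\e^{-1/4}$. As in Proposition \ref{prop:init}, the structure is relaxed at that time.
\end{proof}

\begin{prop}\label{prop:annih}
Let $u^\e$ be smooth solutions such that $u^\e(0)$ has a relaxed $n$-layer structure near a step function $v$ with $N<n$ jumps. Along a subsequence, there are $t_\e\to0$ and $n'<n$ such that $u^\e(t_\e)$ has a relaxed $n'$-layer structure near $v$, and $\sup_{t\le t_\e}\|u^\e(t)-v\|_{L^1}\to0$.
\end{prop}

\begin{proof}
We apply Proposition \ref{prop:conf}. By \eqref{eq:BK} and Proposition \ref{prop:struct}(i), every regular time $t\le\min\{T_\e,\tau\}$ satisfies
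\begin{equation}\label{eq:BK2}
\sum_{i=1}^n|x_i(t)-y_{k(i)}|+cD(t)\le Ct+o(1).
\end{equation}
The remaining times in this interval have measure at most $\e^2$.

\emph{Step 1: $T_\e\to0$.} Suppose not. Then, along a subsequence, $T_\e\ge\tau'$ for some $\tau'\in(0,\tau]$, which we may take as small as we wish. Using \eqref{eq:BK2} at a regular time in $[\tau'/2,\tau']$, we find $D(\tau'/2)\le C\tau'$. Hence $\|j\|\le C$ at some time in $[0,\tau'/2]$, with $C$ independent of $\tau'$. This time is regular.

Since $n>N$, some kink of $v$ attracts more than one layer. By \eqref{eq:BK2}, at the chosen time these layers form a cluster of diameter at most $C\tau'$. The function $U$ is negative to the left of the cluster and positive to its right, on intervals of length at least $L/2$. So Proposition \ref{prop:facet}(ii) applies, and it gives $1\le C\sqrt{\tau'}+o(1)$. This is false for small $\tau'$.

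\emph{Step 2: the energy drops.} Let $s_\e$ be the last regular time in $[0,T_\e]$. Then $T_\e-s_\e\le\e^2$. Since $s_\e\to0$, estimates \eqref{eq:BK} and \eqref{eq:BK2} and Proposition \ref{prop:struct}(i) give
\[
D(s_\e)\to0,\qquad E(s_\e)\to c_0n,\qquad x_i(s_\e)\to y_{k(i)} .
\]
We apply Proposition \ref{prop:relax} starting from $s_\e$. It yields regular times $t_\e\in[s_\e+\e^2,s_\e+\e^{3/2}]$ at which, along a subsequence, there are $n'$ layers $x_i'$ and $E(t_\e)\to c_0n'$. Since $t_\e\ge T_\e$, the dissipation on $[s_\e,t_\e]$ is at least $\delta-o(1)$. By \eqref{eq:short} we get $c_0n'\le c_0n-\delta/2$, and so $n'<n$.

\emph{Step 3: the location of the new layers.} The uniform convergence on $[0,t_\e]$ follows from \eqref{eq:stay}. Along a further subsequence, the layers $x_i'$ converge to points $y_i'\in\T$. By Proposition \ref{prop:struct}(i) and the second part of \eqref{eq:short},
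\[
\sum_{i=1}^{n'}\chi(y_i')\le\sum_{i=1}^n\chi(y_{k(i)})\qquad\text{for all }0\le\chi\in C^2(\T).
\]
Thus each $y_i'$ is a jump of $v$, and no jump attracts more layers than before. In particular, each antikink still attracts only one layer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is enough to prove the conclusions along a subsequence of any given sequence $\e\to0$. We say that a time $t$ is \emph{reached} if there are positive times $t_\e\to t$ such that $u^\e(t_\e)$ has a relaxed $N(t)$-layer structure near $v(t)$, and
\[
\sup_{0\le s\le t_\e}\|u^\e(s)-v(s)\|_{L^1}\to0 .
\]
By Proposition \ref{prop:init}, the time $0$ is reached along a subsequence.

Suppose that $t_0$ is reached, and let $T_1\in(t_0,\infty]$ be the next collision time. On compact subsets of $[t_0,T_1)$ the lengths of the facets are bounded below. Repeated use of Proposition \ref{prop:between} then shows that every time in $[t_0,T_1)$ is reached, with no further extraction.

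Suppose that $T_1<\infty$. By Proposition \ref{prop:coll}, the jumps of $v(t)$ converge to jumps of $v(T_1)$ as $t\uparrow T_1$, and only one of them converges to each antikink. A diagonal argument now provides times $t_\e\to T_1$ such that $u^\e(t_\e)$ has a relaxed $N(t_0)$-layer structure near $v(T_1)$, with uniform convergence up to $t_\e$. We apply Proposition \ref{prop:annih} finitely many times, until the number of layers equals $N(T_1)$. This shows that $T_1$ is reached along a subsequence.

There are finitely many collisions. Hence every time is reached along a single subsequence, and \eqref{eq:conv} follows.

Finally, let $t>0$ be a time without collision. By \eqref{eq:MM}, $\liminf E(t)\ge c_0N(t)$. Every $t'<t$ is reached, so Proposition \ref{prop:between} gives $\limsup E(t)\le c_0N(t)+C(t-t')$ for $t'$ close to $t$. We conclude by letting $t'\uparrow t$.
\end{proof}

\subsection{Construction of initial data and optimality of the threshold}
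Every step function $v_0$ admits data satisfying \eqref{eq:data}. If $d_0(x)$ denotes the distance from $x$ to the jumps of $v_0$, then
\begin{equation}\label{eq:glue}
u_0^\e(x):=v_0(x)\,\theta\big(d_0(x)/\e\big)
\end{equation}
belongs to $H^1(\T)$ and converges to $v_0$ in $L^1$, and $E_\e[u_0^\e]\to c_0N$. We close by showing that the strict inequality in \eqref{eq:data} cannot be relaxed.

\begin{prop}\label{prop:sharp}
There are a step function $v_0$ with $N=2$ jumps and data $u_0^\e\to v_0$ in $L^1$, with $E_\e[u_0^\e]\to c_0(N+2)$, such that
\[
\liminf_{\e\to0}\|u^\e(t)-v(t)\|_{L^1}>0\qquad\text{for every }t>0 .
\]
\end{prop}

\begin{proof}
For $0\le a<\Lambda/4$, let $v^a$ be equal to $1$ on $(-\Lambda/2,-a)\cup(0,a)$ and to $-1$ on the rest of the period. Take $v_0=v^0$. It has two facets of equal length, so $v(t)\equiv v_0$. For $a>0$ the function $v^a$ has four jumps. The limit system preserves this form, with
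\[
2\dot a=J(a)-J(\Lambda/2-a).
\]
Every solution with $0<a(0)<\Lambda/4$ stays in $(0,\Lambda/4)$. It satisfies $a(t)\ge\min\{ct,\Lambda/8\}$, with $c>0$ independent of $a(0)$.

We apply Theorem \ref{thm:main} to the data \eqref{eq:glue} built on $v^{1/k}$, and let $k=k(\e)\to\infty$ slowly enough. These data converge to $v_0$, and their energies converge to $4c_0$. Since $\|v^a-v_0\|_{L^1}=4a$, we obtain
\[
\liminf_{\e\to0}\|u^\e(t)-v_0\|_{L^1}\ge4\min\{ct,\Lambda/8\}.\qedhere
\]
\end{proof}

\end{document}
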